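# Complete moduli of semiabelic pairs without uniformization

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short proof, over $\mathbb Z$, of the completeness of Alexeev's moduli of stable semiabelic pairs $(P,\Theta)$. Limits are read off from the linear system $|3\Theta|$, and the stack is obtained from Hilbert schemes. The theorem is proved in a corrected form, because as published it is false: $\overline{\mathcal{AP}}_{2,2}$ is not of finite type, and $\overline{\mathcal{AP}}_{9,1}$ is not algebraic. What is true is that the closure of every reduced family of finite type is a proper Artin stack with finite diagonal. In the principally polarized case, so is the entire reduced stack.

**Contents**

Introduction

1. Overview
2. Stable semiabelic varieties
3. One-parameter families
4. Moduli of stable semiabelic pairs
5. Two counterexamples
6. Further questions

References

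## Introduction

The main theorem of [Ale] (5.10.1, announced as 1.2.16(1),(2)) concerns the stack $\overline{\mathcal{AP}}_{g,d}$ of stable semiabelic pairs having the numerical type of an abelian torsor. It asserts that this is a proper Artin stack with finite stabilizers and a proper coarse moduli space. The proof classifies pairs by the cohomology of cell complexes, passes to infinite covers, applies Mumford–Faltings–Chai uniformization, builds versal families from semigroup algebras, and ends with Artin's criterion. Olsson's treatment of the main component [Ols] also rests on uniformization and Artin's criterion, and adds logarithmic geometry. The proof below uses none of these, and no result of [Ale].

The main observation is that the generic fiber of a family already determines which sections miss the limit divisor. A point $x$ misses it exactly when the closure of $\{a\in G_K: a+x\in\Theta\}$ in the semiabelian scheme $G$ misses the origin. This gives uniqueness of limits. For existence, expand $\theta(a+x)\theta(b+x)\theta(-a-b+x)$ as a function of $(a,b)$. The coefficients map the generic fiber to a projective space, and the limit is the normalization of that space in the generic fiber, after a base change. Reducible generic fibers need no separate treatment.

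I do not prove the statement exactly as printed, since Section 5 disproves it. Theorem 1.2.1 retains the valuative criterion for all $g$ and $d$ without change. It also retains the full conclusion for the reduced closure of the abelian locus in every degree, and for the whole reduced stack when $d=1$. The other results of [Ale], on the toric case, the stratification and the second Voronoi fan, are not discussed.

Several ideas are borrowed.

- For linear groups, Alexeev and Brion [AB] map a pair to projective space by the translates of its divisor. Alexeev and Knutson [AK] take limits of such maps by normalizing. Lemma 2.1.3 adapts the multiplicity-free point of view of [AB].
- The triple product is Lefschetz's. Normalizing it along the connected special fiber of $G$ is the mechanism behind Néron's local heights and the cubical extensions of [MB].
- Lemma 2.2.2 is the argument of [Ale, 4.1], and normalizing a flat group scheme is a device I know from [PY].
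- Kollár [Kol] extends Néron actions to a given minimal model, and has a counterpart of the first step of 2.3.1. Equivariant compactifications by uniformization are in [AN] and [MN].

## 1. Overview

### 1.1. Fundamental definitions

Let $k$ be an algebraically closed field. Let $G$ be a semiabelian variety of dimension $g$, with toric part $T$ and character lattice $X$. Actions are written additively.

**Definition 1.1.1.** A *stable semiabelic variety* is a connected, reduced, seminormal projective scheme $P$ of pure dimension $g$ with a $G$-action, such that there are finitely many orbits and all stabilizers are subtori of $T$. A *stable semiabelic pair* has, in addition, an effective ample Cartier divisor $\Theta$ containing no orbit.

**1.1.2.** Each component of the normalization of $P$ is a toric bundle over $G/T$ (see 2.1.1). So $\Theta$ assigns to it a lattice polytope $\delta_i\subset X_{\mathbb R}$, up to translation by $X$. Gluing the faces that represent the same orbit gives a compact connected complex $\Delta$, with a map to $X_{\mathbb R}/X$.

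The pair has the numerical type of an abelian torsor if this map is a covering, so that $\Delta$ subdivides $X_{\mathbb R}/Y$ for a sublattice $Y\subset X$ of finite index. Equivalently, the cones around each cell form a complete fan. This condition does not depend on $\Theta$. When it holds, we call $P$, and the pair, *periodic*.

**Definition 1.1.3.** An object of $\overline{\mathcal{AP}}_{g,d}$ over a locally noetherian scheme consists of a semiabelian scheme $G$, a flat projective scheme $P$ with a $G$-action, and a relative effective Cartier divisor $\Theta$. The geometric fibers must be periodic pairs with $\chi(\mathcal O(n\Theta))=dn^g$.

Throughout, $R$ is a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. The valuation ring of $\bar K$ is $\bar R$. Recall that on a flat $R$-scheme of finite type every $k$-point lifts to an $\bar R$-point.

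### 1.2. Main results

**Theorem 1.2.1.**

1. *Every object of $\overline{\mathcal{AP}}_{g,d}$ over $K$ extends over $R$ after a finite extension of $K$. Every isomorphism between the generic fibers of two objects over $R$ extends uniquely.*
2. *Every morphism to $\overline{\mathcal{AP}}_{g,d}$ from a reduced scheme of finite type over $\mathbb Z$ factors through a closed substack which is a reduced Artin stack, proper over $\mathbb Z$, with finite diagonal. This substack has a proper algebraic space as its coarse moduli space.*
3. *One such substack contains all geometric points with $G$ abelian. If $d=1$, one contains all geometric points. Thus $(\overline{\mathcal{AP}}_{g,1})_{\rm red}$ is a proper Artin stack with finite diagonal and a proper coarse moduli space.*

**Theorem 1.2.2.**

1. *The connected component of $\overline{\mathcal{AP}}_{2,2}$ containing products of elliptic curves is not quasi-compact.*
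2. *The stack $\overline{\mathcal{AP}}_{9,1}$ is not algebraic.*

### 1.3. Quoted results

Besides foundational material from [EGA], [SGA3] and [Sta], we use the following.

**(A)** A semiabelian variety over $K$ extends to a semiabelian scheme after a finite extension. Homomorphisms between generic fibers of semiabelian $R$-schemes extend uniquely. The closure of a subtorus of the generic fiber is a torus [FC, I.2.6–2.9].

**(B)** A morphism from a smooth connected algebraic group to a semiabelian variety that preserves the origin is a homomorphism (Rosenlicht; see [Bri]).

**(C)** If $P$ is a seminormal variety, then $\operatorname{Pic}(P\times\mathbb A^1)=\operatorname{Pic}P$ [Tra]. Seminormality of varieties can be tested on completed local rings, and is unaffected by smooth factors [GT].

**(D)** Let $P_K\to\mathbb P^N_K$ be finite, with $P_K$ geometrically reduced. After a finite extension it extends to a finite morphism $P\to\mathbb P^N_R$, with $P$ flat and $P_k$ reduced ([BLR], [AK, §2]).

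**(E)** Reduced schemes of pure dimension $g$ that are finite over $\mathbb P^g$ and have a given Hilbert polynomial form a bounded family, uniformly in the characteristic (Kleiman; see [AK, §1]).

**(F)** A proper Artin stack over $\mathbb Z$ with finite diagonal has a coarse moduli space, which is a proper algebraic space [KM].

## 2. Stable semiabelic varieties

### 2.1. Slices

**Setup 2.1.1.** Let $G$ act on a connected reduced projective scheme $P$. Suppose that each irreducible component contains a dense orbit with trivial stabilizer.

The stabilizer $G_p$ of a point acts faithfully on an infinitesimal neighborhood of $p$, so it is affine. Hence $D=(G_p)^0_{\rm red}$ is a subtorus of $T$.

Let $Z$ be the normalized closure of a $T$-orbit inside one of the dense orbits. It is a toric variety. The map from $G\times^TZ$ to the corresponding component of $P$ is proper and birational. It is also finite. Indeed, there are finitely many orbits upstairs, and the stabilizer of a point over $p$ has finite index in $G_p\cap T$, so it equals $D$.

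Thus $G\times^TZ$ is the normalization of the component, and $P$ has finitely many orbits. Near a point over $p$ the normalization has the form
$$G\times^D\operatorname{Spec}k[\sigma\cap X(D)],\tag{1}$$
where $\sigma$ is a strictly convex cone of full dimension.

**Definition 2.1.2.** Let $C_\chi$, for $\chi\in X(D)$, be the weight spaces of $\widehat{\mathcal O}_{P,p}$, and put $C=\bigoplus C_\chi$. Choose homogeneous generators of the maximal ideal. Gordan's lemma then shows that $C_0$ is a complete noetherian local ring, that each $C_\chi$ is a finite $C_0$-module, and that $C$ is a finitely generated $C_0$-algebra with completion $\widehat{\mathcal O}_{P,p}$.

The *slice* at $p$ is $B=C\otimes_{C_0}k$. Its *multiplicities* are $m_p(\chi)=\dim B_\chi$.

**Lemma 2.1.3.** *Let $O$ be the orbit of $p$.*

1. *One has $C_0=\widehat{\mathcal O}_{O,p}$, and each $C_\chi$ is free over $C_0$. Its rank $m_p(\chi)$ is the multiplicity of $\chi$ in the coordinate ring of the normal cone to $O$ at $p$.*
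2. *$P$ is a periodic stable semiabelic variety if and only if $m_p(\chi)=1$ for all $p$ and $\chi$.*

*Proof.* (1) The map $C_0\to\widehat{\mathcal O}_{O,p}$ is onto. It is injective because, on each chart (1), an invariant formal function vanishing on the closed orbit is zero.

Filter $C_\chi$ by the powers of the ideal $I$ of $O$. The graded pieces are completed stalks of the sheaves $(I^n/I^{n+1})_\chi$. These are $G$-equivariant sheaves on $O$, hence locally free. Since $C_\chi$ is finite, only finitely many are nonzero, and (1) follows.

(2) If $\chi$ is a large multiple of an interior vector of $\sigma$, the functions of weight $\chi$ on the chart (1) lie in the conductor. They give a submodule of $C_\chi$ of rank $\deg(G/D\to O)$. So under either condition in (2) we have $G_p=D$ for all $p$.

The invariants then retract the completion of $P$ along $O$ onto $O=G/D$. This identifies that completion with $G\times^D\operatorname{Spf}\widehat B$. In particular $B$ is reduced, and it is seminormal exactly when $P$ is seminormal at $p$.

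The $D$-orbits $o\subset\operatorname{Spec}B$ correspond to the branches at $p$ of the $G$-orbit closures, and have the same stabilizers. Let $\sigma_o$ be the cone spanned by the weights of functions on $\bar o$. These are the cones of 1.1.2. They form a complete fan when each $\chi$ lies in the relative interior $\sigma_o^\circ$ for exactly one $o$.

Let $0\ne f\in B_\chi$. An orbit $o\subset\{f\neq0\}$ is closed in this open set precisely when $\chi\in\sigma_o^\circ$. Since closed orbits exist, we obtain:

$(*)$ *A function of weight $\chi$ is determined by its restrictions to the orbits with $\chi\in\sigma_o^\circ$.*

Suppose that all multiplicities are 1. By $(*)$, every $\chi$ lies in some $\sigma_o^\circ$. If it lay in two, a generator $f$ of a suitable $B_{n\chi}$ would be nonzero on both orbits. The affine variety $\{f\ne0\}$ would then have two closed orbits and only constant invariants, which is impossible. So the fan is complete.

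It remains to see that, when the fan is complete, the seminormalization $B^+$ has all multiplicities 1; for then $B=B^+$ is equivalent to $m_p\equiv1$. The bound $\dim B^+_\chi\le1$ is $(*)$ for $B^+$.

Conversely, let $\chi\in\sigma_o^\circ$. As the stabilizer of $o$ is a torus, $o$ carries a nonzero function of weight $\chi$. It extends uniquely, with the same weight, to the normalization of every orbit closure containing $o$. Extend it by zero elsewhere. By uniqueness these extensions agree on common orbits. The result is regular on the normalization of $\operatorname{Spec}B$ and takes its values in the residue fields of $B$. So it is a nonzero element of $B^+_\chi$. ∎

A complete fan of strictly convex cones in a nonzero space has at least two maximal cones. Therefore *the smooth locus of a periodic variety is the union of its free orbits*.

### 2.2. Automorphisms and the theorem of the square

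Let $(G,P,\Theta)$ be a periodic pair of degree $d$, and put $L=\mathcal O(\Theta)$.

**Lemma 2.2.1.** *The group $G'=\operatorname{Aut}^0(P)_{\rm red}$ is semiabelian and has the same orbits as $G$. If $G$ is abelian or $d=1$, then $G'=G$.*

*Proof.* The group $G'$ preserves each component $W_i$ of the smooth locus. Apply (B) to $G'\times W_i\to W_i\cong G$. It shows that $G'$ acts on $W_i$, and so on its closure, through a homomorphism $\phi_i:G'\to G$ which is the identity on $G$. The product of the $\phi_i$ is injective on points. This proves the first assertion. It also settles the abelian case, where there is only one $W_i$.

If the $i$-th and $j$-th components share an orbit, then $\phi_i-\phi_j$ takes values in the stabilizer of that orbit. As $P$ is connected, it follows that $G'=G\times\ker\phi_1$ with $\ker\phi_1$ a torus. A cocharacter of $\ker\phi_1$ gives linear forms $\mu_i$ on the polytopes $\delta_i$, with $\mu_1=0$, and these agree along common faces. So they are the slopes of a continuous piecewise linear function $f$ on the universal cover $X_{\mathbb R}$ of $\Delta$. For each $y\in Y$, the function $f(\cdot+y)-f$ is constant.

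The degree of $\Theta$ on the $i$-th component is $g!\operatorname{vol}(\delta_i)d_i$. Here $d_i\ge1$ is the Euler characteristic of $L$ on a closed orbit, and $X_{\mathbb R}/X$ has volume 1. Hence $d\ge[X:Y]$.

If $d=1$, then $Y=X$, so $f$ is affine on $X$. All vertices lie in $X$, so $f$ is affine and every $\mu_i$ vanishes. Thus $\ker\phi_1$ is trivial. ∎

**Lemma 2.2.2.** *The map $a\mapsto T_a^*L\otimes L^{-1}$ is a homomorphism $G\to\operatorname{Pic}P$.*

*Proof.* By (C), the group $\operatorname{Pic}^0(P)_{\rm red}$ contains no $\mathbb G_a$, so it is semiabelian. Apply (B). ∎

### 2.3. Specialization

**Proposition 2.3.1.** *Let a semiabelian $R$-scheme $G$ act on a flat projective $R$-scheme $P$. If $P_{\bar K}$ is periodic and $P_k$ is reduced, then $P_k$ is periodic.*

*Proof.* We make finite extensions of $R$ freely.

*Step 1: the action on the smooth locus is free.* Let $p$ be a smooth point of $P_k$. Suppose that it is fixed by a point of $G_k$ of prime order $\ell\ne\operatorname{char}k$. Lift that point to a section of order $\ell$. The fixed locus of this section in $P^{\rm sm}$ is smooth over $R$, so it meets the generic fiber. But the action on $P_K^{\rm sm}$ is free, a contradiction.

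So $G_p$ is finite. The orbit map $G\to P^{\rm sm}$ of a section through $p$ is therefore quasi-finite, and it is an open immersion over $K$. By Zariski's main theorem it is an open immersion. As $P_k$ is connected and reduced, it satisfies 2.1.1.

*Step 2: a slice over $R$.* Let now $p\in P(k)$ be arbitrary. The torus $D=(G_p)^0_{\rm red}$ lifts uniquely to each $G\otimes R/t^n$ [SGA3, IX.3.6]. It therefore acts on $\widehat{\mathcal O}_{P,p}$, and we form $C=\bigoplus C_\chi$ as in 2.1.2.

The $C_\chi$ are flat over $R$, and their reductions are described by 2.1.3(1). Thus $C_0=R[[z_1,\dots,z_r]]$, and $C_\chi$ is free over $C_0$ of rank $m_p(\chi)$. Put $B=C/(z)$, so that $B_0=R$.

Choose a closed $D$-orbit in $\operatorname{Spec}B_K$. The ideal of its closure in $\operatorname{Spec}B$ is homogeneous and vanishes in degree 0, so the closure contains $p$. Lift $p$ to a section $x$ of this closure. Then $x$ is also a section of $P$, and $P$ and $\operatorname{Spec}C$ have the same infinitesimal neighborhoods along $x$.

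Let $D_x\subset D$ and $T_x\subset G$ be the closures of the two stabilizers of $x_K$. We claim that they agree.

- By hypothesis and (A), $T_x$ is a torus. Its special fiber fixes $p$, so its completion lies in $D$, and hence in $D_x$.
- Each $D_x[n]$ is finite over $R$, so it algebraizes to a subgroup of $G$. This subgroup fixes $x$, and hence lies in $T_x$.

Since the subgroups $D_x[n]$ are schematically dense in $D_x$, the claim follows.

*Step 3: comparison of multiplicities.* Let $\chi_1,\dots,\chi_s$ be a basis of the kernel of $X(D)\to X(T_x)$. The orbit of $x_K$ is closed, so there are elements of $B_K$ of weights $\pm\chi_j$ with value 1 at $x_K$. They are units, because $(B_K)_0=K$. Call those of weight $\chi_j$ by the name $u_j$, and put
$$B'=B_K/(u_1-1,\dots,u_s-1).$$
This algebra is graded by $X(T_x)$. If $\bar\chi$ is the image of $\chi$, then $\dim B'_{\bar\chi}=m_p(\chi)$. In particular $B'_0=K$.

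The completion of $B'$ at $x_K$ is the quotient of $\widehat{\mathcal O}_{P_K,x}$ by the $T_x$-invariant elements $z_i$ and $u_j-1$, and its own invariants are constant. So $B'$ is the slice of $P_K$ at $x_K$. By 2.1.3(2) we get $m_p(\chi)=1$ for all $\chi$, and by the same lemma $P_k$ is periodic. ∎

## 3. One-parameter families

This section proves 1.2.1(1).

### 3.1. Uniqueness of limits

**Lemma 3.1.1.** *Let $V$ be flat of finite type over $R$ with $V_k$ reduced, and let $V'$ be separated of finite type. Let $f:V_K\to V'_K$ be a morphism. Suppose that $V_k$ is covered by open sets $U\subset V$, each admitting an affine open $U'\subset V'$ with $f(U(\bar R))\subset U'(\bar R)$. Then $f$ extends uniquely to $V$.*

*Proof.* The closure in $U$ of $U_K\setminus f^{-1}(U')$ has no $\bar R$-points, so it misses $U_k$. We may therefore assume that $U$ is affine and $f(U_K)\subset U'$.

Let $h$ be a function on $U'$. If $f^*h$ is not regular on $U$, write $f^*h=t^{-n}h'$ with $n>0$ and $h'\not\equiv0\pmod t$. Since $U_k$ is reduced, $h'$ is a unit at some $\bar R$-point. There $f^*h$ is not integral, a contradiction. The local extensions glue by flatness and separatedness. ∎

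**Definition 3.1.2.** Let $G$ be a semiabelian $R$-scheme and $(G_K,P_K,\Theta_K)$ a periodic pair. For $x\in P_K(\bar K)$, the pullback of $\Theta_K$ under $a\mapsto a+x$ is a divisor, since $\Theta_K$ contains no orbit. Let $\Theta_x$ be its closure in $G$, taken over a finite extension where $x$ is defined. It does not contain $G_k$. Put
$$\Omega=\{x\in P_K(\bar K):\ \Theta_x\text{ misses the zero section}\}.$$
For $a\in G(\bar R)$, we have $a+x\in\Omega$ exactly when the reduction of $a$ is not in $\Theta_x$.

**Proposition 3.1.3.** *An isomorphism between the generic fibers of two objects over $R$ extends uniquely.*

*Proof.* By (A) the two groups may be identified. Let $(P,\Theta)$ be one of the families, and let $U=P\setminus\Theta$. This is an affine scheme.

For a section $x$, the pullback of $\Theta$ to $G$ is a Cartier divisor not containing $G_k$. So it equals $\Theta_x$, and $U(\bar R)=\Omega$. The same holds for the other family. The translates of $U$ by $G(R)$ cover $P_k$, so Lemma 3.1.1 extends the isomorphism and its inverse. The actions and divisors correspond by flatness. ∎

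### 3.2. Existence of limits

**Proposition 3.2.1.** *A periodic pair over $K$ extends over $R$ after a finite extension.*

*Proof. Reduction step.* By (A) we may assume that $G_K$ extends to a semiabelian scheme $G$. We may also assume that $P_K$ has a rational point. Let $\theta\in H^0(P_K,L)$ be an equation of $\Theta_K$.

*Step 1: the model.* By 2.2.2 and the seesaw principle, the product $\theta(a+x)\theta(b+x)\theta(-a-b+x)$ is a section of $M\boxtimes L^3$ on $G_K^2\times P_K$, for some line bundle $M$. Extend $M$ to the regular scheme $G^2$. By the Künneth formula,
$$\theta(a+x)\,\theta(b+x)\,\theta(-a-b+x)=\sum_{i=0}^N m_i(a,b)\,s_i(x),\qquad s_i\in H^0(P_K,L^3).$$
We choose the $m_i$ to be a basis of the lattice of sections in their $K$-span that are regular on $G^2$. They are then linearly independent on $G_k^2$.

The $s_i$ have no common zero, because $\Theta_K$ contains no orbit. They define a finite morphism $P_K\to\mathbb P^N_K$. By (D) it extends to a finite morphism $P\to\mathbb P^N_R$, with $P$ flat and $P_k$ reduced.

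Let $X_i$ be the coordinates, and consider the section $\ell=\sum m_iX_i$ of $M\boxtimes\mathcal O(1)$ on $G^2\times P$. We claim that for $\bar R$-points $a,b,x$,
$$\ell(a,b,x)\text{ is a unit}\iff a+x,\ \ b+x,\ \ -a-b+x\ \in\Omega.\tag{2}$$
Indeed, some $X_i(x)$ is a unit, so $\ell(\cdot,\cdot,x)$ does not vanish identically on $G^2_k$. Its divisor is therefore the closure of its generic fiber. That closure is the sum of the pullbacks of $\Theta_x$ under the smooth maps $a$, $b$, $-a-b:G^2\to G$. This proves (2).

In particular, the affine open sets $P_{a,b}=\{\ell(a,b,\cdot)\ne0\}$, for $a,b\in G(R)$, cover $P_k$. The set $U=P_{0,0}$ satisfies $U(\bar R)=\Omega$.

*Step 2: the action.* Let $\mathcal V\subset G\times P$ be the image of $\{\ell\neq0\}$ under the projection forgetting $b$. It is open. For general $b$ the last two conditions in (2) hold automatically, so
$$\mathcal V(\bar R)=\{(a,x):a+x\in\Omega\}.$$
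Use (2) once more. The points $(c,x)$ with $c+x\in P_{a,b}(\bar R)$ are exactly the $\bar R$-points of an intersection of three translates of $\mathcal V$. These open sets cover the special fiber of $G\times P$. By Lemma 3.1.1 the action extends to $G\times P\to P$, and the axioms of an action persist by flatness.

By 2.3.1, $P_k$ is periodic. By the definition of $\Omega$, every orbit in $P_k$ meets $U$. So $U_k$ is dense in $P_k$.

*Step 3: the divisor.* The open sets $(U+c)\cap(U-c)$, for $c\in G(R)$, cover $P$. On such a set consider $\ell(0,c,\cdot)$. Its generic fiber $\theta(x)\theta(c+x)\theta(-c+x)$ cuts out $\Theta_K$ there, and by (2) it is invertible on $U$. So it defines a relative Cartier divisor, which must be the closure $\Theta$ of $\Theta_K$.

By flatness, $3\Theta$ is the divisor of $\ell(0,0,\cdot)$. Hence $\Theta$ is ample and its complement is $U$. In particular it contains no orbit. ∎

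### 3.3. Extending the action on a given pair

Section 4 needs the following complement.

**Proposition 3.3.1.** *Let $P$ be flat and projective over $R$, with an ample relative divisor $\Theta$. Suppose that the generic fiber is a periodic pair for a group $G_K$, and that the special fiber is a periodic pair for some group. Then, after a finite extension, the action of $G_K$ extends to make $(P,\Theta)$ a family of periodic pairs.*

*Proof.* Let $\Gamma$ be the closure of $G_K$ in $\underline{\operatorname{Aut}}(P/R)$. It is a flat group scheme of finite type. Apply (D) to its closure in the Hilbert scheme of $P\times P$. We obtain a finite map $\widetilde\Gamma\to\Gamma$ which is an isomorphism over $K$, with $\widetilde\Gamma$ flat and $\widetilde\Gamma_k$ reduced.

Lemma 3.1.1, applied to preimages of affine opens of $\Gamma$, lifts the group operations. So $\widetilde\Gamma$ is a smooth group scheme. Let $G$ be its identity component.

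The map $G_k\to\operatorname{Aut}^0(P_k)_{\rm red}$ has finite kernel, so $G$ is semiabelian by 2.2.1. By 2.3.1, $P_k$ is periodic for $G_k$. By 2.2.1 again, the two actions on $P_k$ have the same orbits. Hence $\Theta$ contains no $G_k$-orbit. ∎

## 4. Moduli of stable semiabelic pairs

### 4.1. Charts

Let $\mathcal P$ be the stack of flat projective families $(P,\Theta)$ with geometrically reduced and connected fibers, where $\Theta$ is an ample relative divisor. By the theory of Hilbert schemes, it is an Artin stack, locally of finite type over $\mathbb Z$, with affine diagonal.

For a periodic pair, $|3\Theta|$ is base point free, by 2.2.2 and because $\Theta$ contains no orbit. So (E) bounds the polarized varieties $(P,L^3)$. The divisor $\Theta$ has a fixed Hilbert polynomial as well. Hence $\overline{\mathcal{AP}}_{g,d}$ maps into a quasi-compact open substack of $\mathcal P$.

Cover this substack by finitely many smooth affine charts $S$, each with a section $e$ of the smooth locus of $P/S$. Put
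$$F=\overline{\mathcal{AP}}_{g,d}\times_{\mathcal P}S,\qquad H=\underline{\operatorname{Aut}}(P/S).$$
Let $W\subset P$ be the union of the connected components of the fibers of $P^{\rm sm}$ that meet $e$. It is open [EGA, IV.15.6.5].

For an $S'$-point of $F$, the orbit map of $e$ is an isomorphism $G\to W_{S'}$, since it is one on every fiber. So a point of $F$ is the same as a morphism
$$\alpha:W_{S'}\to H,\qquad \alpha(e)=1,\qquad\alpha(w)e=w,$$
whose image is a subgroup defining a family of periodic pairs.

We may choose the charts so that there are étale coordinates $z$ on $W$ along $e$, and generators $h_j$ for the ring of an affine neighborhood of the identity section of $H$. Expand
$$\alpha^*h_j=\sum_\nu c_{j\nu}z^\nu .$$
These *Taylor coefficients* determine $\alpha$. Indeed, $H$ is separated and every neighborhood of $e$ is schematically dense in $W_{S'}$.

### 4.2. The closure of a family

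**Proposition 4.2.1.** *Let $V\to F$ be a morphism from a reduced scheme of finite type. It factors as a dominant morphism $V\to Z$ followed by a closed immersion $Z\to F$, where $Z$ is a reduced scheme, separated and of finite type over $S$.*

*Proof. Step 1: a projective parameter space.* Let $\overline H$ be the Hilbert scheme of subschemes of $P\times_SP$ with the Hilbert polynomial of the diagonal. At each generic point of $V$, the closure of $G$ in $\overline H$ defines a point of $\operatorname{Hilb}(\overline H/S)$. Let $Q$ be the reduced closure of these finitely many points. The morphism $\pi:Q\to S$ is projective.

Intersect the universal subscheme with $H$. This gives a closed subscheme $\Gamma\subset H_Q$, flat over $Q$. It is a commutative subgroup scheme, because it is one over the generic points.

*Step 2: the good locus is open.* Let $Q^\circ$ be the set of $y\in Q$ satisfying three conditions:

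- $\Gamma_y$ is smooth;
- no $\Gamma_y^0$-orbit lies in $\Theta_y$;
- $\Gamma_y^0$ is semiabelian.

The first condition is open. Where it holds, $\Gamma^0$ is a smooth open subgroup scheme [SGA3, VI$_{\rm B}$.3.10]. The second is then open, because the action map $\Gamma^0\times(P\setminus\Theta)\to P$ is open and $P$ is proper.

The third condition spreads out from any point to an open part of its closure, so it suffices to show that it is stable under generization. Over a ring $R$ as in 1.1, suppose that the special fiber is semiabelian and the generic fiber contains $\mathbb G_a$. The closure of this $\mathbb G_a$ has a one-dimensional special fiber, hence a $k$-point of prime order $\ell\ne\operatorname{char}k$. Multiplication by $\ell$ is étale on the closure, so the point lifts to an $\ell$-torsion point of $\mathbb G_a(K)$. This is absurd.

Thus $Q^\circ$ is open, and it contains the generic points. Join any $y\in Q^\circ$ to a generic point by a valuation ring $R$ and apply 2.3.1. We find that $\Gamma^0$ defines a morphism $Q^\circ\to F$.

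*Step 3: the good locus is proper over an open part of $S$.* Suppose that $y\in Q$ lies over a point in the image of $F$. Join $y$ to a generic point by a valuation ring $R$. By 3.3.1 the generic action extends to a family of periodic pairs, with group $G$.

The map $G\to H_R$ is an immersion, since its composite with evaluation at $e$ is one. So $G$ is open in its closure, and that closure is $\Gamma_R$ by flatness. Hence $y\in Q^\circ$.

We may therefore remove the closed set $\pi(Q\setminus Q^\circ)$ from $S$ without changing $F$. Now $Q$ is projective over $S$ and carries a point $\alpha:W_Q\to H$ of $F$.

*Step 4: contraction.* Let $\mathcal R\subset\pi_*\mathcal O_Q$ be the $\mathcal O_S$-algebra generated by the Taylor coefficients of $\alpha$. Then $Z=\operatorname{Spec}_S\mathcal R$ is reduced and finite over $S$, and $Q\to Z$ is proper and surjective. We show that $\alpha$ descends to $Z$.

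Let $\Lambda\subset W_Z\times_SH$ be the schematic image of $W_Q$. The projection $\Lambda\to W_Z$ is proper. It is injective on geometric points, because the coefficients determine the action. So it is finite. By flat base change,
$$\mathcal O_\Lambda/\mathcal O_{W_Z}\ \subset\ \mathcal O_{W_Z}\otimes_{\mathcal R}\mathcal N,\qquad\text{where }\mathcal N=\pi_*\mathcal O_Q/\mathcal R .$$

Near $e$, the algebra $\mathcal O_\Lambda$ is generated by the $\alpha^*h_j$. Their Taylor coefficients vanish in $\mathcal N$, so the left side vanishes along $e$. On the other hand, every associated point of the right side is the generic point of a fiber of $W_Z\to Z$, and so specializes to a point of $e$. Hence the left side is zero, and $\Lambda$ is the graph of a morphism $W_Z\to H$.

The group identities and the conditions on fibers can be checked after pulling back along $Q\to Z$, which is surjective and schematically dominant. So we get a morphism $Z\to F$. It identifies $Z$ with the closed subfunctor on which the $c_{j\nu}$ satisfy the relations of $\mathcal R$.

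This subfunctor contains the generic points of $V$, and hence all of $V$. Their images are dense in $Z$ by construction. ∎

*Proof of 1.2.1(2).* Let $V\to\overline{\mathcal{AP}}_{g,d}$ be given. On each chart apply 4.2.1 to the reduced scheme $V\times_{\mathcal P}S$. The resulting $Z$ is the smallest closed subfunctor of $F$ through which this scheme factors.

Schematic dominance is preserved by flat base change, so this description remains valid on the overlaps of the charts. The $Z$'s therefore descend to a closed substack $\mathcal Z$. The morphism $\mathcal Z\to\mathcal P$ is representable, separated and of finite type, and its image lies in a quasi-compact open substack. So $\mathcal Z$ is a reduced Artin stack of finite type with affine diagonal.

Since $\mathcal Z$ is closed, it inherits the valuative criteria 1.2.1(1). It is therefore proper. Its diagonal is affine and proper, hence finite. Now apply (F). ∎

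### 4.3. Abelian torsors and the principally polarized case

*Proof of 1.2.1(3).* By 2.2.1 and part (2), it suffices to find a reduced family of finite type containing all periodic pairs with $G=\operatorname{Aut}^0(P)_{\rm red}$. We use noetherian induction on each chart.

Let $S_1\subset S$ be integral and locally closed. After shrinking $S_1$ and making a finite surjective base change, the groups $\operatorname{Aut}^0(P_s)_{\rm red}$ are the geometric fibers of a smooth group scheme acting on $P$. Consider three conditions: the group is semiabelian, 2.1.1 holds, and $\Theta$ contains no orbit. After further shrinking, they hold either on all fibers or on none.

In the first case, spread out in the same way the finitely many orbits, a point on each, and the tori $D$. By generic freeness we may assume that the normal cones to the orbits are flat over $S_1$. By 2.1.3(1) the multiplicities are then constant. By 2.1.3(2), either all fibers are periodic or none is.

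Keep the strata on which all fibers are periodic pairs of dimension $g$ and degree $d$. Their disjoint union is the required family. ∎

## 5. Two counterexamples

We work over $\mathbb C$. Both examples come from automorphisms of $P$ that do not lie in $G$.

### 5.1. An infinite chain of strata

*Proof of 1.2.2(1).* Let $X=\mathbb Z^2$ and $Y=\mathbb Z\oplus2\mathbb Z$. For $n\ge0$, tile the strip $0\le y\le1$ by unit squares, and the strip $1\le y\le2$ by lattice parallelograms with sides $(1,0)$ and $(n,1)$. Repeat $Y$-periodically. This subdivides $X_{\mathbb R}/Y$ into two cells.

To a cell with vertices $v_{00},v_{10},v_{01},v_{11}$, and to $c\in\mathbb P^1$, attach the pair
$$\{x_{00}x_{11}=c\,x_{10}x_{01}\}\subset\mathbb P^3,\qquad \theta=\textstyle\sum x_{ij},$$
where $T$ acts on $x_{ij}$ with weight $v_{ij}$. Its four boundary lines, with their sections $\theta$, do not depend on $c$. Glue the two quadrics along these lines as the tiling prescribes. We obtain a family $f_n:\mathbb P^1\times\mathbb P^1\to\overline{\mathcal{AP}}_{2,2}$.

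At $c=0$ and $c=\infty$ the cell is cut along one or the other diagonal. Both $f_n(1,\infty)$ and $f_{n+1}(1,0)$ have the second strip triangulated with edges $(1,0)$, $(n,1)$ and $(n+1,1)$, and they are the same pair.

The pair $f_0(1,1)$ is the product of a nodal cubic and a 2-gon, each with one point on every component. It is a limit of products of elliptic curves. So all the $f_n$ lie in the stated connected component.

For $n\geq1$, the orbits of $f_n(1,1)$ belonging to the edges $(0,1)$ and $(n,1)$ have stabilizers that intersect in $\mu_n$. In a family of finite type, the common stabilizers of pairs of points form a scheme of finite type over $P\times_SP$. Its finite fibers have bounded length. So no such family contains all the $f_n(1,1)$. ∎

### 5.2. A formal family that is not effective

*Proof of 1.2.2(2).* Write $E_8=A_8\cup(A_8\pm v)$ with $v=(\tfrac13^{\,6},-\tfrac23^{\,3})$. The Delaunay tiling of $E_8$ contains a simplex $\delta$ whose edges generate $A_8$ [CS, Ch. 21]. Its facets are unimodular, because no vector of $A_8\pm v$ has a zero coordinate.

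Let $(T,P',\Theta')$ be the periodic pair of dimension 8 and degree 1 glued from this tiling, with $\theta$ the sum of the vertex monomials on each cell [AN]. Let $\iota\in T$ be an element of order 3 which is trivial on $A_8$. On the component of $\delta$, it preserves $\theta$ and fixes the boundary. Extend it by the identity on the other components. This gives an automorphism $\iota$ of $(P',\Theta')$ commuting with $T$.

Let $E$ be the regular model over $\mathbb C[[q]]$ of the Tate curve of period $q^3$. Its special fiber is a triangle. Translation by $q$ is an automorphism $\tau$ of order 3 that permutes the sides cyclically. Put
$$P=(P'\times E)/\langle(\iota,\tau)\rangle .$$
Let $\Theta$ be the divisor descended from $\Theta'$ and the three sections $1,q,q^2$.

Modulo each $q^n$, the group $\mathbb G_m$ acts on $E$ and commutes with $\tau$. Since $\tau$ preserves no orbit, passing to the quotient changes neither stabilizers nor slices. So $T\times\mathbb G_m$ makes $(P,\Theta)$ modulo $q^n$ a compatible system of objects of $\overline{\mathcal{AP}}_{9,1}$.

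If the stack were algebraic, this system would come from an object over $\mathbb C[[q]]$ [Sta, Tag 07X8]. By Grothendieck's existence theorem its underlying scheme would be $P$. The components of the smooth locus of the geometric generic fiber would then be torsors under one group, hence isomorphic. Two of these components are
$$T\times(E_\eta/\tau)\qquad\text{and}\qquad(T\times E_\eta)/\langle(\iota,\tau)\rangle .$$
By (B) they would be isomorphic as groups. In the first, every character of the maximal torus extends to the whole group. In the second, a character that is nontrivial on $\iota$ does not extend. This is a contradiction. ∎

## 6. Further questions

1. For which $g$ is $\overline{\mathcal{AP}}_{g,1}$ itself algebraic, with its nonreduced structure?
2. Does 1.2.1(2) hold for nonreduced bases, if the substack is also allowed to be nonreduced?
3. Both counterexamples disappear if $G$ is replaced by $\operatorname{Aut}^0(P)_{\rm red}$ and its dimension may exceed $g$. Do the underlying pairs then form a proper stack for every $d$?

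## References

[Ale] V. Alexeev, Complete moduli in the presence of semiabelian group action, *Ann. of Math.* **155** (2002), 611–708.

[AB] V. Alexeev and M. Brion, Stable spherical varieties and their moduli, arXiv:math/0505673.

[AK] V. Alexeev and A. Knutson, Complete moduli spaces of branchvarieties, *J. reine angew. Math.* **639** (2010), 39–71.

[AN] V. Alexeev and I. Nakamura, On Mumford's construction of degenerating abelian varieties, *Tohoku Math. J.* **51** (1999), 399–420.

[BLR] S. Bosch, W. Lütkebohmert and M. Raynaud, Formal and rigid geometry IV: the reduced fibre theorem, *Invent. Math.* **119** (1995), 361–398.

[Bri] M. Brion, Some structure theorems for algebraic groups, *Proc. Sympos. Pure Math.* **94** (2017).

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer.

[EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique*.

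[FC] G. Faltings and C.-L. Chai, *Degeneration of Abelian Varieties*, Springer, 1990.

[GT] S. Greco and C. Traverso, On seminormal schemes, *Compositio Math.* **40** (1980), 325–365.

[KM] S. Keel and S. Mori, Quotients by groupoids, *Ann. of Math.* **145** (1997), 193–213.

[Kol] J. Kollár, Néron models, minimal models, and birational group actions, arXiv:2502.13800.

[MB] L. Moret-Bailly, *Pinceaux de variétés abéliennes*, Astérisque **129** (1985).

[MN] K. Mitsui and I. Nakamura, Relative compactifications of semiabelian Néron models, I, preprint.

[Ols] M. Olsson, *Compactifying Moduli Spaces for Abelian Varieties*, Lecture Notes in Math. **1958**, Springer, 2008.

[PY] G. Prasad and J.-K. Yu, On quasi-reductive group schemes, *J. Algebraic Geom.* **15** (2006), 507–549.

[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes*.

[Sta] The Stacks Project.

[Tra] C. Traverso, Seminormality and Picard group, *Ann. Scuola Norm. Sup. Pisa* **24** (1970), 585–595.
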